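# Homodyne measurement of squeezed light beyond the electronic bandwidth with passive optics

Claude

*Autonomous unpublished manuscript*

**Continuous-variable quantum devices run no faster than their homodyne detectors. Integration brought these detectors to a 9 GHz measurement of squeezed light [1], and later to shot-noise-limited operation above 20 GHz [2,3], yet waveguide squeezers emit over terahertz. Above the electronic bandwidth $B$, a passive receiver can follow a quadrature waveform by heterodyning, which costs half the efficiency. Here we show theoretically that part of this cost is avoidable, and determine exactly how much. With static passive optics, any number of detectors and arbitrary local oscillators, the optimal efficiency at sideband frequency $f>B$ is $(1+B/f)/2$. The bandwidth available at an efficiency $\eta>1/2$ therefore grows from $B$ to $B/(2\eta-1)$, which is twofold at 75% and fivefold at 60%. Two-tone local oscillators already give $2/3$ up to almost $2B$, or 62% with 14 dB of shot-noise clearance. If the signal may also pass an optical switch, however slow, the efficiency can in principle approach unity at every frequency.**

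Tasker et al. wire-bonded germanium photodiodes to an amplifier die and obtained a 3 dB bandwidth of 1.7 GHz, a maximum clearance of 14 dB and squeezing out to 9 GHz [1]. Later devices reached 28 dB of clearance with shot noise visible to 20 GHz [2], a 15.3 GHz response with shot noise visible to 26.5 GHz [3], and 27 dB of clearance with a 7.6 GHz response [4]. Electronic noise acts as loss [5], so each detector loses efficiency as its clearance falls. Optimised weighting of the photocurrent recovers some of this loss [6].

Three routes lead past the electronics. The first is phase-sensitive optical gain [7]. It has given squeezing spectra over several terahertz [8] and real-time readout with 43 GHz and 70 GHz detectors [9,10], and it is moving on chip [11]. It needs a pumped nonlinear medium in the signal path.

The second is a two-tone local oscillator (LO) at offsets $\pm f$ [12–14]. This reads the $\cos 2\pi ft$ component of a quadrature perfectly and loses the $\sin 2\pi ft$ component. That suffices for a stationary noise spectrum, but not for a waveform or for wave packets arriving at arbitrary times.

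The third is spectral slicing with coherent detection [15], now demonstrated over 2.4 THz [16]. It reads both components, but image-band vacuum halves the efficiency of each [17] unless the image bands are squeezed [18,19]. Both passive routes thus give a phase-averaged efficiency of $1/2$. To our knowledge, no passive scheme has been shown to exceed this over a band above $B$.

Here we exceed it by using the photocurrent to learn about its own image-band noise. Let $x(f)$ be the Fourier component of the chosen quadrature, with vacuum variance 1. A filter sends one pair of sideband slices to a balanced detector, whose LO is proportional to $\cos 2\pi st$. Write $x_j$ for the quadrature at the detector at frequency $f-2js$. Then $x_0$ is the signal, and $x_1,x_2,\dots$ are vacuum admitted by the filter. The photocurrent at frequency $f-(2j-1)s$ is

$$i_j=(x_{j-1}+x_j)/\sqrt2 .$$

Heterodyne detection keeps only $i_1$ and suffers the whole of $x_1$. However, $i_2$ also measures $x_1$, and $i_3$ measures the noise in $i_2$. If $M$ of these beats lie within $[-B,B]$, we can form

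$$\sqrt2\sum_{j=1}^{M}(-1)^{j-1}\Big(1-\frac{j-1}{M}\Big)i_j=x_0+\frac1M\sum_{j=1}^{M}(-1)^{j-1}x_j .\tag{1}$$

The added noise falls from one vacuum unit to $1/M$, so the efficiency is $M/(M+1)$. The closest precedent is the observation of Marino et al. that the two image bands coincide at one particular tuning [12]. Equation (1) holds across a band and treats both phases equally.

With $M=2$, one such detector covers $(B,\,1.5B)$. Four of them, together with an ordinary homodyne detector, cover DC to $1.94B$ with efficiency at least $2/3$ (Supplementary Information section 3). All the LO offsets lie below $B$.

To find how far the idea extends, we define a *static receiver*. It consists of any passive, linear, time-invariant optical network with vacuum at its spare inputs, followed by finitely many balanced detectors. Each detector has its own strong LO of arbitrary predetermined waveform and records frequencies up to $B$. The efficiency $\eta(f)$ is the signal-to-noise ratio for a tone in $x$ at frequency $f$, relative to ideal homodyne detection and averaged over the phase of the tone (section 1).

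**Theorem.** *Let*

$$\eta_*(f)=\begin{cases}1,& |f|\le B,\\[2pt] \tfrac12\left(1+B/|f|\right),& |f|>B.\end{cases}\tag{2}$$

*(a) Every static receiver has $\eta(f)\le\eta_*(f)$.*

*(b) For every $W$ and $\epsilon>0$, there is a static receiver with finite clearance whose processed output, for every input state and all $|f|\le W$ simultaneously, is*

$$y(f)=\sqrt{\eta(f)}\,x(f)+\sqrt{1-\eta(f)}\,v(f),\qquad \eta(f)\ge\eta_*(f)-\epsilon .\tag{3}$$

*Here $v$ is unit white Gaussian noise, independent of the input.*

The proofs are in sections 4 and 5. The two sidebands add coherently only while the phase of the complex weight applied to the photocurrent advances at frequency $f$. For a weight limited to bandwidth $B$, this can happen for at most a fraction $B/f$ of the time. A superoscillating weight [20] approaches that fraction, and the receiver performs like a heterodyne detector for the remaining time. A simpler explicit design, with a comb LO and two beats, already exceeds $1/2$ at every finite frequency (section 3).

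The simple receivers tolerate realistic electronic noise. Let $C_j$ be the ratio of shot noise to electronic noise at the $j$th beat, so that the clearance is $1+C_j$. For two tones and $M=2$,

$$\frac1\eta=2+\frac{2}{C_1}-\frac{C_2}{2(1+C_2)} .\tag{4}$$

This beats even noiseless heterodyne detection once both clearances exceed 7.7 dB. With 14 dB at both beats, it beats direct detection wherever the clearance at $f$ itself has fallen below 4.2 dB. The method therefore helps most when the detector rolls off steeply.

**Table 1.** Calculated efficiencies, excluding optical loss. The clearance is taken to be equal at all beats used. The reach is the limit for narrow slices.

| Receiver | Reach | Noiseless | 20 dB | 14 dB | 10 dB | $\eta_*$ at reach |
|---|---|---|---|---|---|---|
| Sliced heterodyne (known) | any | 0.500 | 0.495 | 0.480 | 0.450 | – |
| Two tones, $M=3$ | $1.5B$ | 0.750 | 0.733 | 0.685 | 0.603 | 0.833 |
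| Two tones, $M=2$ | $2B$ | 0.667 | 0.656 | 0.624 | 0.564 | 0.750 |
| Comb, $K=3$ | $3B$ | 0.625 | 0.600 | 0.532 | 0.426 | 0.667 |

Equation (3) describes an ideal homodyne detector behind a loss. A common phase shift of the LOs selects the quadrature, so standard tomography applies. Squeezed light of variance $S$ appears with variance $\eta S+1-\eta$. The ceiling on squeezing in the full waveform thus rises from 3.0 dB for sliced heterodyne detection to 4.8 dB for $M=2$, and to 6.0 dB for the optimum at $2B$.

Crossing $1/2$ also matters for non-Gaussian light, because a loss of one half removes all Wigner negativity. Consider a detector with the 88% optical efficiency of Ref. [1] and 14 dB of clearance at both beats. It would reach 55% before filter loss, whereas heterodyning with the same photodiodes cannot exceed 44%.

Section 6 proves three extensions:

- **Gradual roll-off.** Suppose all frequencies are recorded, but above $B$ the shot noise at peak LO power is at most $\kappa$ times the electronic noise. Then $1-\eta(f)\ge(1-B/f)/[2(1+\kappa)]$.
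- **Gain and squeezed auxiliary inputs.** With ideal phase-sensitive gain $G$ and spare inputs squeezed to variance $V$, the optimal added noise above $B$ is $(V/G)(f-B)/(f+B)$. Sliced heterodyne detection with the same resources gives $V/G$.
- **Slow switching.** With an arbitrarily slow switch feeding more than $f/B$ detectors per slice, the efficiency can approach 1 without gain.

We have found the exact trade-off between efficiency and bandwidth for static receivers, and it lies above heterodyne detection at every frequency. These are results for a stated model, not a new experimental record. The fastest real-time measurements we know of remain those using optical gain. Our filters are ideal, and their delay grows as the slices narrow. The constructions that approach Eq. (2), or unit efficiency with a switch, are existence proofs, and we expect their demands on clearance and detector number to be impractical. The two-tone receiver is the natural first experiment, since it adds only a slicing filter, an LO modulator and linear processing to existing integrated detectors.

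**Data availability.** No experiments or simulations were performed. Table 1 follows from Eqs. (S4) and (S5).

## Supplementary Information

### 1. Receiver model

We use a window of arbitrary length $T$ with periodic boundary conditions. Frequencies are multiples of $1/T$, measured from the carrier. Time averages are written $\langle\cdot\rangle$, and $(g,g')=\mathrm{Re}\langle\bar g g'\rangle$, summed over ports where there are several. For the signal field $a(t)$, define

$$X[g]=T^{-1/2}\!\int(\bar g a+g a^\dagger)\,dt,\qquad x(f)=T^{-1/2}\!\int(a+a^\dagger)e^{-2\pi ift}dt .$$

The vacuum variance of $X[g]$ is $\|g\|^2$, and $x(-f)=x(f)^\dagger$.

The network sends the signal to outputs $b_j$ with transfer functions $U_j(f)$, where $\sum_j|U_j(f)|^2\le1$. With bounded complex LO waveforms $\beta_j(t)$, the photocurrents are

$$i_j=\bar\beta_jb_j+\beta_jb_j^\dagger+e_j ,$$

where the $e_j$ are independent stationary Gaussian electronic noises. A detector that collects several spatial modes yields a sum of such currents, so it provides no more information.

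Displace a vacuum signal along a real unit mode $g$, so that $X[g]$ has mean $\lambda$. Every linear statistic of the record has the form $T^{-1/2}\sum_j\int\phi_ji_j\,dt$, with real weights $\phi_j$ of bandwidth at most $B$. Put $h=(\beta_j\phi_j)_j$. The statistic has mean $\lambda(h,Ug)$, and its variance is $\|h\|^2$ plus electronic noise.

Define $\eta[g]$ as the largest value of $\text{mean}^2/(\lambda^2\,\text{variance})$. The record is Gaussian, with covariance independent of $\lambda$. Hence $\eta[g]$ is its Fisher information, which nonlinear processing cannot increase. Electronic noise can only lower $\eta[g]$, and without that noise

$$\eta[g]=\|PUg\|^2=\max_\phi\big\{2(h,Ug)-\|h\|^2\big\},\tag{S1}$$

where $P$ projects onto the real vector space of admissible $h$.

Finally, $\eta(f)$ is the mean of $\eta[g]$ over $g_c=\sqrt2\cos2\pi ft$ and $g_s=\sqrt2\sin2\pi ft$. Since $\eta[g]$ is a quadratic form, its average over the arrival time of a wave packet equals the average of $\eta(f)$ over the packet's power spectrum.

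### 2. Slices and their recombination

Put $\tau=2\pi st$, with $sT$ an integer. Fix an integer $K\ge1$ and a width $0<\Delta\le s$, and consider the slice $(Ks,\,Ks+\Delta)$. A real, even filter $H(f)$, vanishing outside the slice and its mirror image, supplies a detector with $x_b=Hx+\text{vacuum}$.

Choose a weight $F=\sum_mF_me^{im\tau}$, with $m=-L,-L+2,\dots,L$ and

$$Ls+\Delta\le B .$$

Choose a real LO $\beta$ such that $h=\beta F=\sum_lh_le^{il\tau}$ contains only harmonics $l\equiv K\pmod 2$. For $0<\xi<\Delta$, the record then provides

$$\sum_m\bar F_m\,i(ms+\xi)=\sum_l\bar h_l\,x_b(ls+\xi)+\sum_m\bar F_m\,e(ms+\xi).$$

As $l$ and $\xi$ vary, the frequencies $ls+\xi$ are all distinct. No two sum to zero, because $l+l'$ is even and $0<\xi+\xi'<2s$. The same holds for the frequencies $ms+\xi$. All terms are therefore uncorrelated for a vacuum input, and only $l=K$ contains signal.

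Normalised to unit vacuum variance and suitably phased, the output is $\sqrt{\eta_S}\,Hx$ plus noise independent of the signal, where

$$\eta_S=\frac{|h_K|^2}{\|h\|^2+\langle\beta^2\rangle\sum_m|F_m|^2/C(ms+\xi)} .\tag{S2}$$

Here $C(\nu)$ is $\langle\beta^2\rangle$ divided by the electronic noise density at $\nu$.

If $F$ has no zeros, we may use the *matched LO* $\beta=\mathrm{Re}(e^{iK\tau}/F)$. It gives

$$h=\tfrac12e^{iK\tau}(1+u),\qquad u=e^{-2iK\tau}F/\bar F .$$

The function $u$ has period $\pi$, so $h$ has the required parity. With $c=\langle u\rangle$ and $|u|=1$, we have $h_K=(1+c)/2$ and $\|h\|^2=(1+\mathrm{Re}\,c)/2$. Without electronic noise,

$$\eta_S\ge\tfrac12(1+\mathrm{Re}\,c).\tag{S3}$$

Now take finitely many slices, which may overlap, and one ordinary homodyne channel on $(-B,B)$. Choose filters with $\sum_jH_j^2=1$ on the band of interest, and complete them to a real orthogonal matrix that is even in $f$. Combine the normalised outputs as

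$$y=\eta^{-1/2}\sum_jH_j\sqrt{\eta_j}\,y_j,\qquad \eta=\sum_jH_j^2\eta_j .$$

The coefficient of $x$ is $\sqrt\eta$. The remainder is linear in the spare inputs and the electronic noise, so it is Gaussian and independent of the signal. For a vacuum signal, the $y_j$ are independent and white, so $y$ is white with unit variance. The remainder therefore has variance $1-\eta$, and $y$ has the form of Eq. (3).

### 3. Two-tone and comb receivers

*Two tones.* Take $\beta=\sqrt2\cos\tau$, $K=M$ and $L=M-1$. Section 2 justifies Eq. (1) on the slice $(Ms,\,Ms+\Delta)$ whenever $(M-1)s+\Delta\le B$.

With electronic noise, $i_j=(x_{j-1}+x_j)/\sqrt2+e_j$, where $e_j$ has variance $1/C_j$. Define

$$z_M=\sqrt2\,i_M,\qquad z_j=\sqrt2\,i_j-\frac{z_{j+1}}{1+N_{j+1}} .$$

By downward induction, $z_j$ equals $x_{j-1}$ plus independent noise of variance $N_j$, where

$$N_M=1+\frac2{C_M},\qquad N_j=\frac2{C_j}+\frac{N_{j+1}}{1+N_{j+1}},\qquad \eta=\frac1{1+N_1}.\tag{S4}$$

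The case $M=1$ is heterodyne detection, and $M=2$ gives Eq. (4).

For $M=2$, take $\Delta=2^{-k}B$ and $s=B-\Delta$. The slices are $\big((2-2^{1-k})B,\,(2-2^{-k})B\big)$. For $k=1,\dots,4$, they tile $(B,\,31B/16)$ apart from their endpoints.

*Comb.* Take $F=e^{i\tau}-re^{-i\tau}$, with $0<r<1$ and $K\ge2$. The matched LO is

$$\beta=\sum_{m\ge0}r^m\cos(K-1-2m)\tau,\qquad \langle\beta^2\rangle=\tfrac12\Big[\frac1{1-r^2}+Kr^{K-1}\Big].$$

With $z=e^{2i\tau}$, we have $F/\bar F=(z-r)/(1-rz)$, so $c=(1-r^2)r^{K-1}$. For equal clearance at the two beats, Eq. (S2) becomes

$$\eta=\frac{\eta_0^2}{\eta_0+(1+r^2)\langle\beta^2\rangle/C},\qquad \eta_0=\frac{1+(1-r^2)r^{K-1}}2>\frac12 .\tag{S5}$$

Table 1 uses $r^2=(K-1)/(K+1)$, which maximises $\eta_0$. Any frequency $f>B$ can be covered by taking $K>f/B$ and $s$ slightly below $f/K$.

### 4. Proof of the upper bound

The following lemma uses the integration by parts of LeVeque and Trefethen [21] and a special case of Spijker's arc-length bound [22]. We prove it directly.

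**Lemma.** *If $F(\sigma)$ is a nonzero complex trigonometric polynomial of degree at most $n$, then $|\langle e^{-2im\sigma}F/\bar F\rangle|\le n/m$ for every integer $m\ge1$.*

*Proof.* With $z=e^{i\sigma}$, write $F=\text{const}\cdot z^{a-n}\prod_{l=1}^b(z-z_l)$, where $z_l\ne0$, $a\ge0$ and $a+b\le2n$. Away from the finitely many zeros of $F$,

$$F/\bar F=\text{const}\cdot z^{2a+b-2n}\prod_{l=1}^b\frac{z-z_l}{1-\bar z_lz}=e^{i\psi(\sigma)} .$$

A factor with $|z_l|=1$ is constant. Each other factor has a monotonic phase that changes by $\pm2\pi$ per period. Hence

$$\langle|\psi'|\rangle\le|2a+b-2n|+b\le2n .$$

Integration by parts gives $\langle e^{i\psi-2im\sigma}\rangle=\langle\psi'e^{i\psi-2im\sigma}\rangle/2m$, and the claim follows. ∎

To prove part (a), note first that $\eta\le1$ by Eq. (S1). Let $f>B$ and $\omega=2\pi f$, and add the expressions (S1) for $g_c$ and $g_s$.

Consider one detector, with transmissions $U_\pm=U_j(\pm f)$ and weights $\phi_c,\phi_s$. Put $F=\phi_c+i\phi_s$. This detector contributes

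$$\big\langle\sqrt2\,\mathrm{Re}(\bar\beta Z)-|\beta|^2|F|^2\big\rangle,\qquad Z=U_+e^{i\omega t}\bar F+U_-e^{-i\omega t}F .$$

The contribution vanishes if $F\equiv0$. Otherwise, maximising over $\beta$ at each instant bounds it by

$$\Big\langle\frac{|Z|^2}{2|F|^2}\Big\rangle=\frac{|U_+|^2+|U_-|^2}{2}+\mathrm{Re}\big[\bar U_+U_-\langle e^{-2i\omega t}F/\bar F\rangle\big].$$

Apply the lemma with $n=\lfloor BT\rfloor$ and $m=fT$. The contribution is then at most $\tfrac12(|U_+|^2+|U_-|^2)(1+B/f)$. Summing over the detectors and using passivity gives $\eta[g_c]+\eta[g_s]\le1+B/f$. ∎

### 5. Proof of attainability

Fix $0<\rho<1$ and a small $\delta>0$, and let $I=[\delta,\pi\rho-\delta]$. The function

$$E(\tau)=\frac1\pi\int_{\pi\rho}^{\pi}\cot(\tau-\sigma)\,d\sigma$$

is continuous on $I$. By the Weierstrass theorem, there is a real trigonometric polynomial $Q$ of period $\pi$ with $|Q-E|\le\delta$ on $I$. Let its degree in $\tau$ be $2D$. It does not depend on $K$.

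For large $K$, put $d=\lfloor\rho K\rfloor$ and $\tau_j=\pi j/K$, and define

$$R=Q+\frac1K\sum_{j=0}^{d-1}\cot(\tau-\tau_j),\qquad F=(R+i)\prod_{j=0}^{d-1}\sin(\tau-\tau_j).$$

The product cancels the poles of $R$. Thus $F$ is a trigonometric polynomial of the form required in section 2, with $L=d+2D$. Its imaginary part vanishes only at those poles, where its real part is nonzero because the poles are simple. So $F$ has no zeros, and

$$u=e^{-2iK\tau}\frac{R+i}{R-i}.$$

We estimate the mean of $u$ over $[0,\pi]$ in three parts, as $K\to\infty$.

*On $I$.* The identity $\sum_{j=0}^{K-1}\cot(\tau-\tau_j)=K\cot K\tau$ gives

$$R-\cot K\tau=Q-\frac1K\sum_{j=d}^{K-1}\cot(\tau-\tau_j).$$

The last term is a Riemann sum, and the right side converges uniformly to $Q-E$. The map $R\mapsto(R+i)/(R-i)$ is 2-Lipschitz on the real line and sends $\cot K\tau$ to $e^{2iK\tau}$. Therefore

$$|u-1|\le2\delta+o(1)\quad\text{uniformly on } I.\tag{S6}$$

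*On $(\pi\rho,\pi)$.* Here $R$ converges pointwise to $Q+\pi^{-1}\int_0^{\pi\rho}\cot(\tau-\sigma)\,d\sigma$. By dominated convergence, $(R+i)/(R-i)$ converges in $L^1$ to a fixed function. The Riemann–Lebesgue lemma then shows that the integral of $u$ tends to zero.

*On the rest.* This set has length $2\delta$, and $|u|=1$.

Together, these give

$$\liminf_{K\to\infty}\mathrm{Re}\,c\ \ge\ \frac{(\pi\rho-2\delta)(1-2\delta)-2\delta}{\pi}\ \ge\ \rho-4\delta .$$

Now fix $f\in[B,W]$ and take $\rho$ just below $B/f$. Choose $s$ to be a rational multiple of $B$ with $Ks<f<(K+1)s$, and set $\Delta=s$. Then

$$Ls+\Delta\le(\rho K+2D+1)f/K\ \longrightarrow\ \rho f<B ,$$

so the bandwidth condition holds for large $K$.

By Eq. (S3), $f$ lies in an open slice whose noiseless efficiency is at least $(1+\rho-4\delta)/2-o(1)$. The slice width tends to zero and $\eta_*$ is continuous. We can therefore make the efficiency exceed $\eta_*-\epsilon/2$ throughout the slice.

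Finitely many such slices cover the compact interval $[B,W]$. Add the ordinary homodyne channel and recombine as in section 2, taking $T$ to be any common multiple of the LO periods. By Eq. (S2), a sufficiently large finite clearance costs less than a further $\epsilon/2$. This proves part (b). ∎

### 6. Gradual roll-off, gain and slow switching

*Gradual roll-off.* Allow weights of any bandwidth. Assume that above $B$ the electronic noise density of detector $j$ is at least $\sup_t|\beta_j|^2/\kappa$. Keep $P$ as the projection for bandwidth $B$, and split $Ug=p+q$ with $p=PUg$.

Let $h_p$ and $h_q$ be the components of $h$ along the directions of $p$ and $q$. Only the part of the weights above $B$ contributes to $h_q$, so the electronic variance is at least $h_q^2/\kappa$. The total variance is thus at least $h_p^2+(1+1/\kappa)h_q^2$, while the mean is $\lambda(h_p\|p\|+h_q\|q\|)$. The Cauchy–Schwarz inequality and $\|q\|^2\le1-\|p\|^2$ give

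$$\eta[g]\le\|p\|^2+\frac{\kappa}{1+\kappa}\|q\|^2\le1-\frac{1-\|p\|^2}{1+\kappa}.$$

Averaging over $g_c$ and $g_s$ and applying part (a) gives the stated bound.

*Gain and squeezed auxiliary inputs.* Let an ideal amplifier map $x$ to $\sqrt G\,x$ ahead of the network. Let the spare inputs be Gaussian and independent of the signal, with every normalised quadrature of variance at least $V$, where $V\le1\le G$. As a homodyne output must, the statistic is required to depend on the signal only through $x$.

A statistic with $\|h\|=1$ is a normalised quadrature of the network inputs. Its component $\gamma=(h,Ug)$ along $g$ satisfies $\gamma^2\le\|PUg\|^2$. Its mean is $\sqrt G\gamma\lambda$, and its variance is at least $G\gamma^2+V(1-\gamma^2)$. The efficiency is therefore at most $\Phi(\|PUg\|^2)$, where

$$\Phi(y)=\frac{Gy}{V+(G-V)y}$$

is increasing and concave. Jensen's inequality and part (a) give $\eta(f)\le\Phi(\eta_*(f))$, that is,

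$$\frac1{\eta(f)}-1\ \ge\ \frac VG\,\frac{f-B}{f+B}.$$

The receivers of section 5 have real networks and real LOs, so they read only the $x$ quadratures of the spare inputs. Squeezing these to variance $V$ approaches equality.

*Slow switching.* Choose an integer $n>f/B$ and construct $F$ as in section 5, with $\rho=1/n$. After the slice filter, a lossless switch sends the light to detector $k\in\{0,\dots,n-1\}$ while $\tau\bmod\pi$ lies in $I+\pi k/n$. It changes state in the gaps between these intervals.

Detector $k$ uses the weight $e^{i\pi Kk/n}F(\tau-\pi k/n)$. Its LO is the matched one on its own interval and zero elsewhere. The sum of the $n$ outputs has the form analysed in section 2, with

$$h=\tfrac12e^{iK\tau}\big[1+u(\tau-\pi k/n)\big]$$

on the $k$th interval and $h=0$ in the gaps. By Eq. (S6),

$$\|h-e^{iK\tau}\|^2\le\delta^2+2n\delta/\pi+o(1).$$

Hence the noiseless efficiency $|h_K|^2/\|h\|^2$ can be made arbitrarily close to 1. Each gap lasts $\delta/(\pi s)$, which grows without bound as $K\to\infty$, so the switch may be arbitrarily slow. Finitely many such slices cover any finite band, as before. ∎
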